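\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\diamond$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A direct diagonalization of the $q$-Cartan matrices\\[3pt]
of gentle and skewed-gentle algebras}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $q$-Cartan matrix of a quiver with relations records the nonzero paths
between any two vertices, together with their lengths. For gentle and
skewed-gentle algebras, Bessenrodt and Holm found a diagonal form of this
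matrix over~$\Z[q]$. It has one entry $1-(-q)^k$ for each minimal oriented
$k$-cycle with full zero relations, and its other diagonal entries are~$1$.

We give a short proof of their theorem which needs neither induction nor
a reduction of the quiver. Both transformation matrices are written down
explicitly. One is unitriangular, and the other has determinant~$1$ because
$\det(E+XY)=\det(E+YX)$. The same computation serves for both classes of
algebras.
\medskip

\noindent
MSC-Classification: 16G10, 16G20, 05C38, 05C50
\end{abstract}

\section{Introduction}

The subject of this note is a normal form for the Cartan matrices of two
combinatorially defined classes of algebras, the gentle algebras~\cite{AS}
and the skewed-gentle algebras~\cite{GdlP}. Such normal forms are of
interest because derived equivalent algebras have Cartan matrices with the
same elementary divisors. Bessenrodt and Holm~\cite{BH} determined them for
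the finer $q$-Cartan matrix, in which a path of length~$n$ is counted
as~$q^n$. Our aim is a simpler proof of their result.

Two notions are needed for the statement. Let $(Q,I)$ be a gentle quiver.
A {\em minimal oriented $k$-cycle with full zero relations} is a closed path
$p_0p_1\ldots p_{k-1}$ of $k\geq 1$ distinct arrows such that
$p_ip_{i+1}\in I$ for all $i$ modulo~$k$. It may visit a vertex more than
once. We count such cycles up to rotation, and write $c_k$ for their number.
Square matrices $C$ and $D$ over~$\Z[q]$ are {\em unimodularly equivalent}
if $D=UCV$, where $U$ and $V$ have entries in~$\Z[q]$ and determinant~$1$.
\medskip

{\bf Theorem 1} (Bessenrodt and Holm){\bf .} {\em
For a gentle algebra $A=KQ/I$, the $q$-Cartan matrix $C_A(q)$ is
unimodularly equivalent over~$\Z[q]$ to a diagonal matrix in which
$1-(-q)^k$ occurs $c_k$ times, for each $k\geq 1$, and whose remaining
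diagonal entries are~$1$.}
\medskip

This contains Holm's formula for the ordinary Cartan determinant~\cite{TH}.
It also shows that the number of these cycles of even length, and the number
of odd length, are derived invariants. The theorem extends to skewed-gentle
algebras.
\medskip

{\bf Theorem 2} (Bessenrodt and Holm){\bf .} {\em
Let $\hat A$ be the algebra of a skewed-gentle triple $(Q,Sp,I)$. Then the
conclusion of Theorem~1 holds for $C_{\hat A}(q)$, the numbers $c_k$ being
those of the gentle quiver $(Q,I)$.}
\medskip

In~\cite{BH}, Theorem~1 is obtained by a double induction. A lemma on
removing arrows and a discussion of valencies lead to a quiver from which one
cycle can be split off by row and column operations. Theorem~2 takes a second
induction, with further cases for the special vertices. The weighted version
of Theorem~1 in~\cite{BH2} is proved by the same method, and we know of no
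other proof of the normal form over~$\Z[q]$. Among later work, the determinant
formula is interpreted on orbifolds in~\cite{LSV}. Incidence matrices of
ribbon graphs describe the symmetrized ordinary Cartan matrix of a gentle
algebra in~\cite{JM}, and the Cartan matrix of a gentle order in~\cite{Gn}.

We leave the quiver unchanged and work with matrices indexed by its arrows.
A one-line computation gives the determinant of $C=C_A(q)$ at the outset.
Ordering the cycles by their smallest arrows, we then obtain a unitriangular
matrix~$U$ with $UC=DW$, where $D$ is the required diagonal matrix and $W$ has
polynomial entries. Since $\det C=\det D$ is already known, $\det W=1$, and
no column operations have to be carried out. For skewed-gentle algebras only
the count of paths changes.

Several ingredients come from elsewhere. The nontrivial rows of~$U$ are the
alternating sums along cycles used in~\cite{TH} and~\cite{BH}. Paths are
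counted by the transfer matrix method \cite[Section~4.7]{St}. The exchange of
a determinant indexed by vertices for one indexed by arrows, by means of
source and target matrices, is modelled on Bass's evaluation of the Ihara zeta
function~\cite{Ba}; see also~\cite{FZ}. Our matrix~$Z$ is the adjacency matrix
of the relation quiver of Chen, Shen and Zhou~\cite{CSZ}. That this quiver
governs the singularity category was shown by Chen~\cite{Ch}, following
Kalck's result for gentle algebras~\cite{Ka}. No theorem from any of these
sources is used in proving Theorems~1 and~2.

Section~\ref{Sec-def} fixes the notation. Theorem~1 is proved in
Section~\ref{Sec-gentle} and Theorem~2 in Section~\ref{Sec-skewed}; each proof
is followed by its consequences and an example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quivers and $q$-Cartan matrices} \label{Sec-def}

Throughout, $K$ is an arbitrary field and $Q$ is a finite quiver with vertex
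set~$Q_0$ and arrow set~$Q_1$. Loops and multiple arrows may occur, and $Q$
need not be connected. A path~$p$ runs from $s(p)$ to $t(p)$, and paths are
composed from left to right. If an ideal $I$ of the path algebra~$KQ$ is
generated by linear combinations of paths of length~$2$, then $A=KQ/I$ is
graded by path length. Let $e_v$ be the trivial path at the vertex~$v$.
\medskip

\noindent
{\bf Definition.} For such an algebra $A$ of finite dimension, the
{\em $q$-Cartan matrix} $C_A(q)$ is the $Q_0\times Q_0$-matrix with
$(v,w)$-entry
$$\sum_{n\geq 0}\dim_K(e_vAe_w)_n\,q^n\in\Z[q].$$
The ordinary Cartan matrix is $C_A=C_A(1)$.
\medskip

We write $E$ for an identity matrix of any size. For an $m\times n$-matrix~$X$
and an $n\times m$-matrix~$Y$ over a commutative ring, Sylvester's identity
says that
\begin{equation}\label{sylvester}
\det(E+XY)=\det(E+YX).
\end{equation}
Indeed, by block elimination both sides equal the determinant of
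$\left(\begin{smallmatrix}E&-X\\ Y&E\end{smallmatrix}\right)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gentle algebras} \label{Sec-gentle}

The pair $(Q,I)$ and the algebra $A=KQ/I$ are called {\em gentle} if $A$ is
finite-dimensional and the following conditions hold.
\begin{itemize}
\item[(i)] At most two arrows start, and at most two arrows end, at any vertex.
\item[(ii)] Among the paths of length~$2$ outside~$I$, at most one begins and
at most one ends with any given arrow.
\item[(iii)] $I$ has a generating set consisting of paths of length~$2$.
\item[(iv)] Among the paths of length~$2$ in~$I$, at most one begins and
at most one ends with any given arrow.
\end{itemize}

We attach to $(Q,I)$ four matrices with entries $0$ and~$1$. For $v\in Q_0$
and $\al,\be\in Q_1$, let
$$\begin{array}{lcl}
S_{v\al}=1 & \iff & s(\al)=v,\\[2pt]
T_{\al v}=1 & \iff & t(\al)=v,\\[2pt]
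N_{\al\be}=1 & \iff & t(\al)=s(\be) \mbox{ and } \al\be\notin I,\\[2pt]
Z_{\al\be}=1 & \iff & t(\al)=s(\be) \mbox{ and } \al\be\in I.
\end{array}$$
By~(iv), the directed graph on the set~$Q_1$ with adjacency matrix~$Z$ is a
disjoint union of directed paths and directed cycles. Its cycles are exactly
the minimal oriented cycles with full zero relations; in particular, no two of
these share an arrow. A path contributes a unitriangular block to $E+qZ$, and
a $k$-cycle contributes a block of determinant $1+(-1)^{k-1}q^k$. Therefore
\begin{equation}\label{detZ}
\det(E+qZ)=\prod_{k\geq 1}(1-(-q)^k)^{c_k}.
\end{equation}

\begin{lemma}\label{lem:gentle}
Let $A=KQ/I$ be gentle.
\begin{itemize}
\item[{\rm (a)}] $TS=N+Z$.
\item[{\rm (b)}] There is a total order on $Q_1$ such that $N_{\al\be}=1$
implies $\al<\be$. In particular, $N$ is nilpotent and $\det(E-qN)=1$.
\item[{\rm (c)}] $C_A(q)=E+qS(E-qN)^{-1}T$.
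\end{itemize}
\end{lemma}

\proof
In~(a), the $(\al,\be)$-entry of either side is $1$ if $t(\al)=s(\be)$, and
$0$ otherwise. By~(iii), a basis of~$A$ consists of the trivial paths and the
paths $\al_1\ldots\al_n$ with $N_{\al_i\al_{i+1}}=1$ for all $i<n$. As $A$ is
finite-dimensional, the directed graph with adjacency matrix~$N$ has no
directed cycle, which gives~(b). The basis paths of length $n\geq 1$ from $v$
to~$w$ are counted by $(SN^{n-1}T)_{vw}$. Multiplying by~$q^n$ and summing
gives~(c).
\qed

\begin{theorem}\label{Thm:gentle}
For a gentle algebra $A=KQ/I$, the matrix $C_A(q)$ is unimodularly equivalent
over~$\Z[q]$ to a diagonal matrix in which $1-(-q)^k$ occurs $c_k$ times, for
each $k\geq 1$, and whose remaining diagonal entries are~$1$.
\end{theorem}

\proof
Put $C=C_A(q)$ and $Y=(E-qN)^{-1}T$. By Lemma~\ref{lem:gentle}, the matrix $Y$
has entries in~$\Z[q]$, and we have $C=E+qSY$ and $E-qN+qTS=E+qZ$. Hence
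\begin{equation}\label{TC}
TC=(E-qN)Y+qTSY=(E+qZ)Y,
\end{equation}
and, by~(\ref{sylvester}) and $\det(E-qN)=1$,
\begin{equation}\label{detC}
\det C=\det(E+qYS)=\det\bigl((E-qN)(E+qYS)\bigr)=\det(E+qZ).
\end{equation}

Order the arrows as in Lemma~\ref{lem:gentle}(b). Let $\cC_1,\ldots,\cC_r$ be
the minimal oriented cycles with full zero relations, numbered so that their
smallest arrows satisfy $\be_1<\dots<\be_r$. Let $k_i$ be the length
of~$\cC_i$, let $\al_i$ be the arrow preceding $\be_i$ on~$\cC_i$ (so
$\al_i=\be_i$ if $k_i=1$), and let $v_i=s(\be_i)$. Writing $[\al]$ for the
unit row vector belonging to an arrow~$\al$, set
$$u_i=[\al_i]\sum_{m=0}^{k_i-1}(-qZ)^m.$$
Multiplication by $Z$ moves $[\al_i]$ around~$\cC_i$, one arrow at a time.
So $u_i$ is supported on the arrows of~$\cC_i$, its entry at $\al_i$ is~$1$,
and $u_i(E+qZ)=(1-(-q)^{k_i})[\al_i]$. By~(\ref{TC}),
\begin{equation}\label{row}
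(u_iT)\,C=(1-(-q)^{k_i})\,[\al_i]Y.
\end{equation}

The entry of $u_iT$ at~$v_j$ is the sum of the entries of~$u_i$ at the
arrows~$\al$ of~$\cC_i$ with $t(\al)=s(\be_j)$. Let $\al$ be such an arrow,
and suppose $j\leq i$. Then $\al\geq\be_i\geq\be_j$, so $N_{\al\be_j}=0$ and
thus $\al\be_j\in I$. By~(iv) this forces $\al=\al_j$, and hence $i=j$.
Therefore
$$(u_iT)_{v_i}=1\qquad\mbox{and}\qquad (u_iT)_{v_j}=0\quad\mbox{for } j<i.$$
In particular, $v_1,\ldots,v_r$ are distinct; list them first among the
vertices. Let $U$ be obtained from~$E$ by replacing row~$v_i$ with~$u_iT$, for
all~$i$. Then $U$ is upper unitriangular.

Let $W$ be obtained from~$C$ by replacing row~$v_i$ with~$[\al_i]Y$, for
all~$i$. Let $D$ be the diagonal matrix with entry $1-(-q)^{k_i}$ at~$v_i$ and
entry~$1$ at all other vertices. Then (\ref{row}) says that
$$UC=DW.$$
By (\ref{detZ}) and~(\ref{detC}) we have $\det C=\det D\neq 0$, so $\det W=1$.
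Thus $W^{-1}$ has entries in~$\Z[q]$, and $UCW^{-1}=D$.
\qed

The consequences drawn in~\cite{BH} follow by setting $q=1$. Put
$ec(Q,I)=\sum_{k\ {\rm even}}c_k$ and $oc(Q,I)=\sum_{k\ {\rm odd}}c_k$.

\begin{cor}[\cite{TH}, \cite{BH}]
For a gentle algebra $A=KQ/I$, the determinant of $C_A$ is $2^{oc(Q,I)}$ if
$ec(Q,I)=0$, and is $0$ otherwise. Derived equivalent gentle algebras have the
same values of $ec$ and of~$oc$.
\end{cor}

\proof
By Theorem~\ref{Thm:gentle}, the Smith normal form of~$C_A$ has $ec(Q,I)$
diagonal entries~$0$ and $oc(Q,I)$ diagonal entries~$2$, all others being~$1$.
The Cartan matrices of derived equivalent algebras have the same Smith normal
form over~$\Z$ \cite[proof of Proposition~1.5]{BS}.
\qed

\begin{remark}
{\rm Conditions (i) and (ii) were never used. So Theorem~\ref{Thm:gentle}
holds for every finite-dimensional algebra $KQ/I$ satisfying (iii) and~(iv).}
\end{remark}

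\begin{example}\label{ex:gentle}
{\rm Let $Q$ have arrows $a:1\to 2$, $b:2\to 3$, $c:3\to 1$ and a loop $d$
at~$2$, and let $I$ be generated by $ab$, $bc$, $ca$ and~$d^2$. The order
$a<d<b<c$ gives $v_1=1$, $v_2=2$, $u_1=[c]-q[a]+q^2[b]$ and $u_2=[d]$. The
equation $UC=DW$ reads
{\small
$$\begin{pmatrix}1&-q&q^2\\0&1&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&q+q^2&q^3\\0&1+q&q+q^2\\q&0&1\end{pmatrix}
=\begin{pmatrix}1+q^3&0&0\\0&1+q&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&q\\q&0&1\end{pmatrix}.$$}
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Skewed-gentle algebras} \label{Sec-skewed}

We use the presentation of these algebras given in \cite{BMM} and~\cite{BH}.
Let $(Q,I)$ be gentle and let $Sp\subseteq Q_0$. The vertices in~$Sp$ are
called {\em special}, the others {\em ordinary}. Form
$(Q^{\rm sp},I^{\rm sp})$ by adjoining a loop~$\varepsilon_v$ and the
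relation~$\varepsilon_v^2$ at each special vertex~$v$. The triple $(Q,Sp,I)$
is {\em skewed-gentle} if this new pair is gentle; this includes the
requirement that $KQ^{\rm sp}/I^{\rm sp}$ be finite-dimensional.

The algebra of such a triple is $\hat A=K\hat Q/\hat I$, defined as follows.
The quiver~$\hat Q$ has one vertex~$v$ over each ordinary vertex~$v$, and two
vertices $v^+,v^-$ over each special vertex~$v$. For each arrow $\al$ of~$Q$,
each $x$ over~$s(\al)$ and each $y$ over~$t(\al)$, it has an arrow
$(x,\al,y):x\to y$. For each path $\al\be\in I$ with middle vertex~$v$, each
$x$ over~$s(\al)$ and each $y$ over~$t(\be)$, the ideal $\hat I$ has the
generator
$$\begin{array}{ll}
(x,\al,v)(v,\be,y) & \mbox{if $v$ is ordinary},\\[2pt]
(x,\al,v^+)(v^+,\be,y)-(x,\al,v^-)(v^-,\be,y) & \mbox{if $v$ is special}.
\end{array}$$

We continue to index by the arrows of~$Q$, rather than those of~$\hat Q$, and
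we keep the matrix~$Z$. The other three $0$-$1$-matrices are modified. For
$x\in\hat Q_0$ and $\al,\be\in Q_1$, let
$$\begin{array}{lcl}
\hat S_{x\al}=1 & \iff & x \mbox{ lies over } s(\al),\\[2pt]
\hat T_{\al x}=1 & \iff & x \mbox{ lies over } t(\al),\\[2pt]
\hat N_{\al\be}=1 & \iff & N_{\al\be}=1 \mbox{ or } t(\al)=s(\be)\in Sp.
\end{array}$$

\begin{lemma}\label{lem:skewed}
Statements {\rm (a)}, {\rm (b)} and {\rm (c)} of Lemma~\ref{lem:gentle} hold
with $\hat A,\hat S,\hat T,\hat N$ in place of $A,S,T,N$.
\end{lemma}

\proof
(a) The $(\al,\be)$-entries of both sides vanish unless $t(\al)=s(\be)=v$, say.
In that case $(\hat T\hat S)_{\al\be}$ is the number of vertices over~$v$. If
$v$ is ordinary, exactly one of $\hat N_{\al\be}$ and $Z_{\al\be}$ is~$1$. If
$v$ is special, then $\al\varepsilon_v\notin I^{\rm sp}$, so condition~(ii)
for $(Q^{\rm sp},I^{\rm sp})$ gives $\al\be\in I$, and both are~$1$.

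(b) Call a path $\al_1\ldots\al_n$ in~$Q$ {\em allowed} if
$\hat N_{\al_i\al_{i+1}}=1$ for all $i<n$. Inserting $\varepsilon_v$ at each
passage through a special vertex~$v$ turns an allowed path into a nonzero path
of $KQ^{\rm sp}/I^{\rm sp}$. So allowed paths have bounded length, and the
directed graph with adjacency matrix~$\hat N$ has no directed cycle.

(c) Fix a path $p$ of length $n\geq 1$ in~$Q$, and vertices $x$ over~$s(p)$ and
$y$ over~$t(p)$. A lift of~$p$ to a path from $x$ to~$y$ in~$\hat Q$ amounts to
a choice of sign at each passage of~$p$ through a special vertex. As seen
in~(a), every such passage is a relation in~$I$. Hence the commutativity
relations say precisely that, for each $(x,p,y)$, all these lifts are equal.
The zero relations say precisely that they vanish when $p$ is not allowed.
So $(e_x\hat Ae_y)_n$ has a basis indexed by the allowed paths of length~$n$
between the vertices below $x$ and~$y$. Its dimension is therefore
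$(\hat S\hat N^{n-1}\hat T)_{xy}$. Multiply by~$q^n$, sum, and add $E$ for the
trivial paths.
\qed

\begin{theorem}\label{Thm:skewed}
Let $\hat A$ be the algebra of a skewed-gentle triple $(Q,Sp,I)$, and let the
numbers $c_k$ be those of $(Q,I)$. Then $C_{\hat A}(q)$ is unimodularly
equivalent over~$\Z[q]$ to a diagonal matrix in which $1-(-q)^k$ occurs $c_k$
times, for each $k\geq 1$, and whose remaining diagonal entries are~$1$.
\end{theorem}

\proof
In the proof of Theorem~\ref{Thm:gentle}, read $\hat A,\hat S,\hat T,\hat N$
for $A,S,T,N$, use Lemma~\ref{lem:skewed}, and let $v_i$ be any vertex
of~$\hat Q$ over~$s(\be_i)$. The matrix $Z$ and the cycles are unchanged.
Beyond the lemma, that proof uses only two properties of the modified matrices:
$\hat T_{\al v_j}=1$ exactly when $t(\al)=s(\be_j)$, and for such~$\al$ the
equation $\hat N_{\al\be_j}=0$ implies $\al\be_j\in I$. Both hold by
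definition, so the proof applies word for word.
\qed

Taking determinants in Theorems \ref{Thm:gentle} and~\ref{Thm:skewed} gives
the following.

\begin{cor}[\cite{BH}]
Let $(Q,Sp,I)$ be skewed-gentle, and let $A=KQ/I$. Then
$$\det C_{\hat A}(q)=\det C_A(q)=\prod_{k\geq 1}(1-(-q)^k)^{c_k}.$$
\end{cor}

\begin{example}
{\rm In Example~\ref{ex:gentle}, take $Sp=\{3\}$. The allowed paths are the
subpaths of $adbc$, so the order on the arrows and the vectors $u_1,u_2$ can be
kept. With the vertices listed as $1,2,3^+,3^-$, we find
{\small
$$C_{\hat A}(q)=\begin{pmatrix}
1+q^4&q+q^2&q^3&q^3\\ q^2+q^3&1+q&q+q^2&q+q^2\\ q&0&1&0\\ q&0&0&1
\end{pmatrix},\qquad
W=\begin{pmatrix}1&0&0&0\\ q^2&1&q&q\\ q&0&1&0\\ q&0&0&1\end{pmatrix}.$$}%
The matrix $U$ differs from~$E$ only in its first row $(1,-q,q^2,q^2)$, and
$UC_{\hat A}(q)={\rm diag}(1+q^3,\,1+q,\,1,\,1)\,W$.}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

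\end{document}
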